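\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{claim}[theorem]{\indent\sc Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title[K-stability from a single linear system]
{On the K-stability of Fano varieties and a single pluri-anticanonical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

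\begin{document}

\begin{abstract}
Fujita and Odaka proved that a $\Q$-Fano variety is uniformly K-stable if its
thresholds $\delta_k$ have limit greater than $1$. We show that one value of $k$ is
enough. If $X$ has dimension $n$ and $|-kK_X|$ generates $s$-jets at a general point,
then $(1-n(2n+1)/s)\,\delta_k(X)>1$ implies uniform K-stability. No assumption is
made on the Cartier index. We also construct K-unstable examples which show that the
correction term is optimal up to an absolute constant, in every dimension $n\ge 3$.
\end{abstract}

\maketitle

\section*{Introduction}

The K-stability of a Fano variety $X$ can be read off from the singularities of its
anticanonical $\Q$-divisors. Fujita and Odaka attached a threshold $\delta_k(X)$ to
each linear system $|-kK_X|$ and put $\delta(X)=\limsup_k\delta_k(X)$. Their main
theorem \cite[Theorem 0.3]{FO18} says that $\delta(X)>1$ (resp., $\ge1$) implies
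uniform K-stability (resp., K-semistability). They conjectured the converse, which is
now a theorem. Blum and Jonsson \cite{BJ20} showed that the limit exists and, using
\cite{Fjt19,Li17}, that it characterizes both notions. Liu, Xu and Zhuang \cite{LXZ22}
showed that K-stability implies $\delta(X)>1$.

This criterion involves infinitely many linear systems. To draw a conclusion from one
of them, we have to know how far $\delta_k$ is from $\delta$. Blum and Liu
\cite{BL22} proved that the convergence is uniform in a given family. Jin, Rubinstein
and Tian \cite{JRT24} proved $|\delta_k-\delta|\le C/k$ when $\delta$ is computed by a
divisor, and Peng \cite{Pen25} removed that assumption. The order $1/k$ is attained on
toric varieties \cite{JR24}. In these results the constant depends on the variety or
the family and is not made explicit.

In this paper we prove a criterion at a single level, valid for all $\Q$-Fano
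varieties, and we determine the size of the correction that such a criterion needs.

\subsection*{Notation}

\begin{itemize}
\item The base field $\Bbbk$ is algebraically closed of characteristic zero.

\item $X$ is an $n$-dimensional $\Q$-Fano variety, that is, a klt projective variety
with $L:=-K_X$ ample. We put $V:=(L^n)$ and $N_k:=h^0(kL)$. The Weil divisor $kL$
need not be Cartier.

\item For a prime divisor $F$ over $X$, we write $A_X(F)$ for the log discrepancy and
$\tau(F)$ for the largest $\lambda$ such that $L-\lambda F$ is pseudo-effective on a
model containing $F$. We put
\[
S(F):=\frac1V\int_0^\infty\vol(L-\lambda F)\,d\lambda,
\]
so that $0<S(F)\le\tau(F)$.

\item For $\alpha\in\Z^n$ we put $|\alpha|:=\sum\alpha_i$, and $\one:=(1,\dots,1)$.
\end{itemize}

\begin{definition}[{\cite{FO18}}]
Assume $N_k>0$. A divisor of \emph{$k$-basis type} is
$D=\frac1{kN_k}\sum_{i=1}^{N_k}D_i$, where the $D_i$ are the divisors of the members
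of a basis of $H^0(kL)$. The infimum of $\lct(X;D)$ over all such $D$ is
$\delta_k(X)$, and $\delta(X):=\limsup_k\delta_k(X)$.
\end{definition}

The accuracy of $\delta_k$ turns out to be governed by the following quantity.

\begin{definition}
Let $s_k(X)$ be the largest integer $s\ge-1$ such that $H^0(kL)$ generates $s$-jets
at a general point of $X$. We set $\eps(X):=\sup_k s_k(X)/k$.
\end{definition}

Over $\mathbb C$, the number $\eps(X)$ is the Seshadri constant of $-K_X$ at a very
general point \cite[Theorem 5.1.17]{Laz04}. Our main result is the following.

\begin{theorem}[K-stability criterion at a single level]\label{main}
Let $X$ be an $n$-dimensional $\Q$-Fano variety. Suppose that for one positive integer
$k$ we have $k\eps(X)>n(2n+1)$ and
\[
\Bigl(1-\frac{n(2n+1)}{k\,\eps(X)}\Bigr)\,\delta_k(X)>1 .
\]
Then $(X,-K_X)$ is uniformly K-stable.
\end{theorem}

Since $s_k(X)\le k\eps(X)$, we may replace $k\eps(X)$ by $s_k(X)$. The hypothesis then
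involves only the linear system $|-kK_X|$. By \cite{LXZ22}, every K-stable $X$
satisfies it for large $k$.

The criterion comes with a two-sided estimate, valid for all values of $\delta(X)$.

\begin{theorem}\label{compare}
If $k\eps(X)>n$, then $N_k>0$ and
\[
\delta(X)\ge\Bigl(1-\frac{3n^2+3n+1}{k\,\eps(X)}\Bigr)\delta_k(X),\qquad
\delta_k(X)\ge\Bigl(1-\frac{n(2n+1)}{k\,\eps(X)}\Bigr)\delta(X).
\]
\end{theorem}

We can trade $\eps(X)$ for more familiar invariants. There is also a single-level
statement for K-semistability.

\begin{corollary}\label{cor}
Let $X$ be an $n$-dimensional $\Q$-Fano variety with $N_k>0$.
\begin{enumerate}
\item If $rK_X$ is Cartier and $\bigl(1-n^2(2n+1)r/k\bigr)\delta_k(X)>1$, then $X$ is
uniformly K-stable.
\item If $\bigl(1-2n^29^n\,k^{n-1}/N_k\bigr)\delta_k(X)>1$, then $X$ is uniformly
K-stable.
\item For each $\eps_0>0$ there is $k_0=k_0(n,\eps_0)$ with the following property.
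If $\eps(X)\ge\eps_0$, $k\ge k_0$ and $\delta_k(X)\ge1$, then $X$ is K-semistable.
\end{enumerate}
\end{corollary}

One would like to drop the correction term, or at least to replace it by a function of
$n$ and $k$ which tends to $0$ as $k\to\infty$. Neither is possible, and $n^2/s_k$ is
the true order of the correction.

\begin{theorem}[Optimality]\label{optimal}
Let $n\ge3$ and $s\ge1$. There is $\eta>0$ such that, for every sufficiently large even
$k$, there is a K-unstable $n$-dimensional $\Q$-Fano variety $X$ with
$s_k(X)\ge s$, $\delta_k(X)\ge1+\eta$ and
\[
\Bigl(1-\frac{n^2}{250\,s_k(X)}\Bigr)\,\delta_k(X)>1 .
\]
\end{theorem}

We do not determine the best absolute constant. We also make no claim of optimality
for a fixed Cartier index, and the number $k_0$ in Corollary \ref{cor} (iii) is not
explicit.

In Section 1 we bound the dimension of a linear system from both sides by volumes.
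Counting lattice points in Okounkov bodies in order to study $\delta_k$ goes back to
\cite{BJ20,JRT24,Pen25}. The additional point here is that \emph{every} interior
lattice point produces a section of the adjoint divisor (Lemma \ref{interior}). This
is classical for toric varieties, and it is related to the jet separation theorem of
K\"uronya and Lozovanu \cite{KL17}. We obtain the sections from the trace of Frobenius,
as Musta\c{t}\u{a} and Schwede \cite{MS14} do for jets.

In Section 2 we deduce an estimate that is uniform over all divisors $F$ over $X$. An
estimate of this kind was suggested, but not obtained, in the introduction of
\cite{Pen25}. It gives Theorems \ref{main} and \ref{compare}, and also single-level
criteria via the Berman-Gibbs threshold and the alpha invariant. Section 3 contains the
examples.

\section{Dimensions of linear systems and volumes}

In this section $Y$ is a smooth projective variety of dimension $n$, and
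$x_1,\dots,x_n$ are local coordinates at a point $x\in Y$. We order $\Z^n$ by comparing
the vectors $(|\alpha|,\alpha_2,\dots,\alpha_n)$ lexicographically. For a nonzero section
$f$ of a line bundle, let $\nu(f)$ be the smallest exponent in its Taylor expansion at
$x$. On a space of sections of dimension $N$, the function $\nu$ takes exactly $N$
values.

Up to the unimodular map $\alpha\mapsto(|\alpha|,\alpha_2,\dots,\alpha_n)$, $\nu$ is the
valuation of an admissible flag on the blowup of $Y$ at $x$. Hence
\cite[Lemma 2.2, Theorem A]{LM09} gives the following for a big divisor $D$. The
semigroup
\[
\Gamma(D):=\{(\nu(f),m)\mid m\ge0,\ 0\ne f\in H^0(mD)\}
\]
generates $\Z^{n+1}$ as a group. The Okounkov body $\Delta(D)$, the closure of the set of
points $\nu(f)/m$, is convex and has volume $\vol(D)/n!$. By homogeneity, $\Delta(D)$ is
defined for big $\Q$-divisors as well.

\begin{lemma}\label{interior}
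For a big integral divisor $D$, the number of lattice points in the interior of
$\Delta(D)$ is at most $h^0(K_Y+D)$.
\end{lemma}

\begin{proof}
Let $I$ be the set of these lattice points. Choose finitely many nonzero sections
$f_i\in H^0(m_iD)$ such that the vectors $(\nu(f_i),m_i)$ generate the group $\Z^{n+1}$
and span a cone $C$ whose interior contains $I\times\{1\}$. Let $\Gamma'$ be the
semigroup they generate. By Khovanskii's theorem \cite{Kho92}, $\Gamma'$ contains all
lattice points of some translate of $C$.

Choose also $a>0$ and $0\ne g\in H^0(K_Y+aD)$. For all large $p$ and all $\beta\in I$, the
vector
\[
(p\beta-\one-\nu(g),\ p-a)=p(\beta,1)-(\one+\nu(g),\ a)
\]
lies in $\Gamma'$. So some product $g_{\beta,p}=g\prod f_i^{e_i}$ is a section of
$K_Y+pD$ with $\nu(g_{\beta,p})=p\beta-\one$.

Spread out $Y$, $D$, $x$, the coordinates, a generator of $\mathcal O(D)$ at $x$, and the
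sections $f_i,g$ over a finitely generated subring of $\Bbbk$. After localizing this
ring we may assume the following: the fibers are smooth projective varieties, the $x_i$
remain coordinates, the leading Taylor coefficients of the $f_i$ and of $g$ are units,
and $h^0(K+D)$ is the same on all fibers. Take a closed fiber $Y_p$ of large
characteristic $p$. The reduction of $g_{\beta,p}$ still has leading exponent
$p\beta-\one$.

The Cartier operator, twisted by $D$, is a map
\[
H^0(Y_p,K_{Y_p}+pD)\longrightarrow H^0(Y_p,K_{Y_p}+D).
\]
With $dx:=dx_1\wedge\dots\wedge dx_n$, it acts on Taylor expansions by
\[
\sum_\gamma c_\gamma\, x^{\gamma-\one}\,dx\longmapsto
\sum_{\gamma\in p\Z^n}c_\gamma^{1/p}\,x^{\gamma/p-\one}\,dx .
\]
Our order is invariant under translations and positive scalings. Thus the image of
$g_{\beta,p}$ has leading exponent $\beta-\one$. These images are linearly independent, so
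$\#I\le h^0(K_{Y_p}+D)=h^0(K_Y+D)$.
\end{proof}

\begin{theorem}\label{sandwich}
Let $H$ be a $\Q$-divisor on $Y$. Assume that, for some $m>0$, the divisor $mH$ is
integral and $H^0(mH)$ generates $mn$-jets at $x$. Then every integral divisor $D$
satisfies
\[
n!\,h^0(D)\le\vol(D+H),\qquad n!\,h^0(K_Y+D)\ge\vol(D-H).
\]
\end{theorem}

\begin{proof}
Every $\alpha\in\Z^n_{\ge0}$ with $|\alpha|\le mn$ is a value of $\nu$ on $H^0(mH)$.
Taking products, we see that $H$ is big. Moreover $\Delta(H)$ contains the simplex
$\{y\ge0,\ \sum y_i\le n\}$, hence the cube $[0,1]^n$.

For the first inequality we may assume $h^0(D)>0$. Then $D+H$ is big, and $\Delta(D+H)$
contains $\nu(f)+[0,1]^n$ for every nonzero $f\in H^0(D)$. These are $h^0(D)$ unit cubes
with disjoint interiors.

For the second we may assume that $D-H$ is big. Then
$\Delta(D)\supset\Delta(D-H)+[0,1]^n$. If $y$ is interior to $\Delta(D-H)$, its
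coordinatewise round-up is therefore interior to $\Delta(D)$. So the interior of
$\Delta(D-H)$ is covered by the cubes $\beta-[0,1]^n$, where $\beta$ runs over the
interior lattice points of $\Delta(D)$. We conclude by Lemma \ref{interior}.
\end{proof}

\section{Via basis type divisors of a single level}

\subsection{K-stability and a single threshold}

We write $\eps=\eps(X)$ and $s_k=s_k(X)$, and we set
\[
c:=n/\eps .
\]
Multiplication of sections gives $s_{jk}\ge js_k$ when $s_k\ge0$. It follows that
$0<\eps\le V^{1/n}$.

Fix a prime divisor $F$ over $X$. For $\lambda\ge0$, let $h_k(\lambda)$ be the dimension
of the space of sections of $kL$ whose ($\Q$-Cartier) divisor has order at least
$\lambda$ along $F$. If $N_k>0$, put
\[
S_k(F):=\frac1{kN_k}\int_0^\infty h_k(\lambda)\,d\lambda .
\]
At most $h_k(\lambda)$ members of a basis have order $\ge\lambda$, and equality holds for
all $\lambda$ if the basis is compatible with the filtration. As in
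\cite[Lemma 2.2]{FO18}, $S_k(F)$ is therefore the maximum of $\ord_F D$ over the divisors
$D$ of $k$-basis type. Hence
\begin{equation}\label{deltak}
\delta_k(X)=\inf_F\frac{A_X(F)}{S_k(F)} .
\end{equation}

\begin{lemma}\label{count}
Assume $k+1>c$. Then
\[
(k+1-c)^nV\le n!\,N_k\le(k+c)^nV,
\]
and for every $F$ and every $\lambda\ge0$,
\[
\vol\bigl((k+1-c)L-(\lambda+A_X(F))F\bigr)\le n!\,h_k(\lambda)
\le\vol\bigl((k+c)L-\lambda F\bigr).
\]
\end{lemma}

\begin{proof}
By continuity of the volume, we may replace $c$ by a slightly larger rational number.
Then $s_l/l\ge n/c$ for some $l$. Let $\pi\colon Y\to X$ be a resolution with
$F\subset Y$. The divisor $H:=c\,\pi^*L$ satisfies the hypothesis of Theorem
\ref{sandwich} at a general point.

We have $h_k(\lambda)=h^0(\lfloor k\pi^*L-\lambda F\rfloor)$ and $h_k(0)=N_k$. So both
upper bounds follow from the first inequality of that theorem.

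For the lower bounds, choose $K_Y$ with $\pi_*K_Y=-L$. Put $A:=A_X(F)$ and
\[
D:=\lceil(k+1)\pi^*L-(\lambda+A)F\rceil .
\]
Then $\pi_*(K_Y+D)\le kL$. Let $L_F$ be the coefficient of $F$ in $\pi^*L$. The
coefficient of $F$ in $K_Y+D$ is less than
\[
(-L_F+A-1)+\bigl((k+1)L_F-\lambda-A+1\bigr)=kL_F-\lambda .
\]
Thus $h_k(\lambda)\ge h^0(K_Y+D)\ge\vol(D-H)/n!$, which gives the bound for
$h_k(\lambda)$. The same argument with $D=\lceil(k+1)\pi^*L\rceil$ gives the bound for
$N_k$.
\end{proof}

\begin{theorem}[Uniform estimate]\label{uniform}
Assume $k+1>c$. For every prime divisor $F$ over $X$, with $b:=A_X(F)/S(F)$, we have
\[
\frac{\max\{k+1-c-b,\,0\}^{n+1}}{k\,(k+c)^n}\ \le\ \frac{S_k(F)}{S(F)}\ \le\
\frac{(k+c)^{n+1}}{k\,(k+1-c)^n}.
\]
\end{theorem}

\begin{proof}
For $\kappa>0$ we have
$\int_0^\infty\vol(\kappa L-\lambda F)\,d\lambda=\kappa^{n+1}VS(F)$. To get the upper
bound, integrate the upper bound for $h_k(\lambda)$ and divide by the lower bound for
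$N_k$.

Since $S(F)\le\tau(F)$, the divisor $bL-A_X(F)F$ is pseudo-effective. So Lemma
\ref{count} gives
\[
n!\,h_k(\lambda)\ge\vol\bigl((k+1-c-b)L-\lambda F\bigr).
\]
Integrate this and divide by the upper bound for $N_k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{compare}]
Put $t:=c/k=n/(k\eps)$. In both theorems $t<1$, so $N_k>0$ by Lemma \ref{count}. Put
$\delta^*:=\inf_F A_X(F)/S(F)$. From \eqref{deltak} and Theorem \ref{uniform} we get
\begin{equation}\label{exact}
\frac{\max\{k+1-c-\delta^*,\,0\}^{n+1}}{k\,(k+c)^n}\,\delta_k(X)\le\delta^*\le
\frac{(k+c)^{n+1}}{k\,(k+1-c)^n}\,\delta_k(X).
\end{equation}
Letting $k\to\infty$, we recover the formula $\delta(X)=\lim_k\delta_k(X)=\delta^*$ of
\cite{BJ20}.

Suppose $\delta(X)\le1$. Then the factor on the left of \eqref{exact} is at least
\[
\frac{(1-t)^{n+1}}{(1+t)^n}\ge(1-t)^{2n+1}\ge1-(2n+1)t,
\]
and so $(1-(2n+1)t)\,\delta_k(X)\le1$. The hypothesis of Theorem \ref{main} therefore
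forces $\delta(X)>1$. By \cite[Theorem 0.3]{FO18}, $X$ is uniformly K-stable.

In the same way, the right half of \eqref{exact} gives
$\delta_k(X)\ge(1-t)^{2n+1}\delta(X)$. This implies the second inequality of Theorem
\ref{compare}.

For the first, let $F$ be the divisor obtained by blowing up a smooth point. Then
$A_X(F)=n$ and $\vol(L-\lambda F)\ge V-\lambda^n$. Hence
$S(F)\ge\frac n{n+1}V^{1/n}$ and $\delta(X)\le(n+1)/\eps$. The factor on the left of
\eqref{exact} is thus at least
\[
\max\Bigl\{1-\frac{2n+1}{k\eps},\,0\Bigr\}^{n+1}(1-t)^n
\ge1-\frac{(n+1)(2n+1)+n^2}{k\eps}.\qedhere
\]
\end{proof}

\subsection{Eliminating the Seshadri constant}

\begin{lemma}\label{jets}
If $\delta_k(X)\ge1$, then $N_k\le2\,(s_k+1)\,(9k)^{n-1}$.
\end{lemma}

\begin{proof}
Choose \'etale coordinates and a trivialization of $kL$ on a smooth open subset. Let
$\Gamma$ be the set of values of $\nu$ on $H^0(kL)$ at a general point $x$. Consider the
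derivatives $\partial^\alpha\colon H^0(kL)\to\Bbbk(X)$. Then $\alpha\notin\Gamma$ if and
only if $\partial^\alpha$ is a $\Bbbk(X)$-linear combination of derivatives with smaller
exponents. By differentiating such a relation, we see that the complement of $\Gamma$ in
$\Z^n_{\ge0}$ is stable under adding elements of $\Z^n_{\ge0}$.

There is $\beta\in\Z^n_{\ge0}\setminus\Gamma$ with $|\beta|=s_k+1$. Every
$\alpha\in\Gamma$ must then satisfy $\alpha_i<\beta_i$ for some $i$. Using
$n^{n-1}/(n-1)!\le3^{n-1}$, we get
\[
\#\{\alpha\in\Gamma\mid|\alpha|\le2nk\}\le(s_k+1)\binom{2nk+n-1}{n-1}
\le(s_k+1)(9k)^{n-1}.
\]
A basis with distinct leading exponents gives a basis type divisor of multiplicity
$\frac1{kN_k}\sum_{\alpha\in\Gamma}|\alpha|$ at $x$. This multiplicity is at most $n$,
because $\delta_k(X)\ge1$. So at least half of the elements of $\Gamma$ satisfy
$|\alpha|\le2nk$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
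(i) An ample Cartier divisor on an $n$-dimensional complex projective variety has
Seshadri constant at least $1/n$ at a very general point \cite{EKL95}. The numbers $s_k$
do not change under extension of the base field. Hence $\eps\ge1/(nr)$, and Theorem
\ref{main} applies.

(ii) The hypothesis gives $\delta_k(X)>1$ and $N_k>2n^29^nk^{n-1}$. Lemma \ref{jets}
first shows $s_k\ge1$, and then $s_k\ge N_k/(4(9k)^{n-1})$. Thus
$n(2n+1)/s_k\le2n^29^nk^{n-1}/N_k$, and Theorem \ref{main} applies.

(iii) For $k_0$ large, Theorem \ref{compare} gives
\[
\delta(X)\ge1-\frac{3n^2+3n+1}{k_0\eps_0}\ge\frac12 .
\]
Also $V\ge\eps_0^n$. The $n$-dimensional $\Q$-Fano varieties with $\delta\ge1/2$ and
$V\ge\eps_0^n$ are fibers of finitely many $\Q$-Gorenstein families \cite{Jia20,XZ21}. In
such a family, $\min\{\delta,1\}$ is a constructible function \cite{BLX22}, so it takes
finitely many values. After enlarging $k_0$ we get $\delta(X)\ge1$, and $X$ is
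K-semistable by \cite[Theorem 0.3]{FO18}.
\end{proof}

\subsection{Relation with the Berman-Gibbs stability and the alpha invariant}

If $kL$ is Cartier and globally generated, the Berman-Gibbs threshold satisfies
$\gamma_k(X)\le\delta_k(X)$ \cite[Theorem 2.5]{FO18}. For such $k$, Theorem \ref{main}
and Corollary \ref{cor} therefore hold with $\gamma_k$ in place of $\delta_k$.

Tian's criterion also has a single-level form, with a smaller correction. Put
$\alpha_k(X):=\inf_{D\in|kL|}\lct(X;D/k)$, and recall that
$\alpha(X)=\inf_FA_X(F)/\tau(F)$.

\begin{theorem}
If $k\eps>n$, then
\[
\alpha(X)\ge\min\Bigl\{1,\ \Bigl(1-\frac n{k\eps}\Bigr)\alpha_k(X)\Bigr\}.
\]
In particular, if $(1-\frac n{k\eps})\alpha_k(X)>\frac n{n+1}$ $($resp.,
$\ge\frac n{n+1})$, then $X$ is uniformly K-stable $($resp., K-semistable$)$.
\end{theorem}

\begin{proof}
By Lemma \ref{count}, $h_k(\lambda)>0$ whenever $\lambda+A_X(F)<(k+1-c)\tau(F)$. Hence
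$k/\alpha_k(X)\ge(k+1-c)/\alpha(X)-1$. If $\alpha(X)\le1$, the right side is at least
$(k-c)/\alpha(X)$. This proves the inequality. The last assertion follows from
\cite[Theorem 3.2]{FO18}.
\end{proof}

\section{Optimality of the criterion}

We now prove Theorem \ref{optimal}. In our examples, $\delta_k$ depends on the lattice
points of a convex body, whereas K-semistability depends on its barycenter. We move the
barycenter without changing the lattice points. Toric varieties always have
$\delta_k\le1$, so we use finite quotients of compactifications of a simple non-toric
log Calabi-Yau variety. The compactifications are an elementary case of the polytope
construction of \cite{GHKK18}, and we verify directly what we need.

\subsection{A class of $\Q$-Fano varieties}

Let $n\ge3$ and $d:=\max\{n-3,1\}$. Let $T\subset\mathbb P^d$ be the standard torus. Its
characters are the $\chi^u$ with $u\in\Z^{d+1}$ and $\sum u_j=0$. Put
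\[
U:=\{(x,y)\in\mathbb A^2\mid z:=xy-1\ne0\}\times\mathbb G_m\times T,
\]
and let $w$ be the coordinate on $\mathbb G_m$. If $n=3$, omit the factor $\mathbb G_m$,
together with $w$ and its exponent $e$ below. Then $\dim U=n$.

Let $\iota$ exchange $x,y$ and invert $w$. Let $\sigma$ permute the homogeneous
coordinates of $T$ cyclically. Put $G:=\langle\iota,\sigma\rangle$ if $d\ge2$, and
$G:=\langle\iota\sigma\rangle$ if $d=1$. The fixed locus in $U$ of each nontrivial element
of $G$ has codimension at least $2$.

Let $M\cong\Z^n$ be the lattice of vectors $m=(a,m')$, where $m'=(b,e,u)$. The functions
\[
\vartheta_m:=
\begin{cases}
z^ax^bw^e\chi^u&(b\ge0),\\
z^ay^{-b}w^e\chi^u&(b\le0)
\end{cases}
\]
form a basis of $\mathcal O(U)$. The group $G$ permutes this basis. It fixes $a$ and
$|b|$, and it acts on $m'$ linearly, faithfully and with no nonzero fixed vector.

The open set $\{x\ne0\}\subset U$ is a torus, with coordinates $z,x,w$ and those of $T$.
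Since $y=(1+z)/x$, the $\vartheta_m$ are Laurent polynomials on it. Let $\Omega$ be the
invariant volume form of this torus. As $d\log z\wedge d\log x=dy\wedge dx/z$, the form
$\Omega$ is regular and nowhere zero on $U$. The group $G$ preserves it up to sign.

Let $v$ be a monomial valuation of this torus. Then $v(x)+v(y)=\min\{0,v(z)\}$. We record
$v$ by the vector $\xi=(p,\xi')$, where $p:=v(z)$ and $\xi'$ is the linear form
\[
\xi'\cdot m':=\tfrac12\bigl(v(x)-v(y)\bigr)\,b+v(w^e\chi^u).
\]
Write $v=v_\xi$. Then
\begin{equation}\label{pairing}
\begin{gathered}
v_\xi(\vartheta_m)=\langle\xi,m\rangle:=ap+\tfrac12|b|\min\{0,p\}+\xi'\cdot m',\\
v_\xi\Bigl(\sum c_m\vartheta_m\Bigr)=\min_{c_m\ne0}\langle\xi,m\rangle .
\end{gathered}
\end{equation}
For the second formula, note that terms with different $m'$ involve different monomials,
while the terms with a given $m'$ add up to $\vartheta_{(0,m')}$ times a Laurent
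polynomial in $z$. By \eqref{pairing}, $G$ permutes the $v_\xi$ through a faithful linear
action on $\xi$. We call $\xi$ \emph{primitive} if the values of $v_\xi$ on the torus
coordinates form a primitive integer vector.

For any prime divisor $E$ over the function field of $U$, with $v=\ord_E$, put
$A_0(v):=1+\ord_E\Omega\ge0$. Let $\bar v$ be the monomial valuation that agrees with $v$
on the torus coordinates. If $\xi$ is primitive, then $v_\xi$ is of the form $\ord_E$ and
$A_0(v_\xi)=0$.

\begin{lemma}\label{izumi}
If $f\neq0$ is a Laurent polynomial with at most $q$ terms, then
\[
\bar v(f)\le v(f)\le\bar v(f)+q\,A_0(v).
\]
\end{lemma}

\begin{proof}
The first inequality is clear. Let $\partial$ be the logarithmic derivation along one of
the torus coordinates. For a nonzero rational function $g$, the form
$(\partial g/g)\,\Omega$ is, up to sign, a wedge product of logarithmic differentials. It
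has at most a simple pole along $E$, so $v(\partial g)\ge v(g)-A_0(v)$. Up to a nonzero
scalar, each term of $f$ is obtained from $f$ by applying fewer than $q$ operators of the
form $\partial-\text{const}$. So each term has value at least $v(f)-qA_0(v)$.
\end{proof}

Let $\Xi$ be a finite $G$-invariant set of primitive vectors with trivial stabilizers.
Assume that
\[
P:=\{m\in M_\R\mid\langle\xi,m\rangle\ge-1\text{ for all }\xi\in\Xi\}
\]
is bounded. Let $R_j$ be the span of the $\vartheta_m$ with $m\in jP\cap M$. By
\eqref{pairing}, $R_j$ consists of the $f\in\mathcal O(U)$ with $v_\xi(f)\ge-j$ for all
$\xi\in\Xi$. Put
\[
R:=\bigoplus_{j\ge0}R_jt^j,\qquad\widetilde X:=\Proj R,\qquad X:=\widetilde X/G .
\]

\begin{lemma}\label{fano}
The variety $\widetilde X$ contains $U$, and its reduced boundary $B$ is an ample
$\Q$-Cartier divisor. The quotient $X$ is a $\Q$-Fano variety, and $\widetilde X\to X$ is
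\'etale in codimension one. For even $j$ we have $H^0(-jK_X)=R_j^G$.

Let $f_1,\dots,f_N$ be a basis of this space, and let $\widetilde D$ be the pullback to
$\widetilde X$ of its basis type divisor $D$. Then
$\lct(X;D)=\lct(\widetilde X;\widetilde D)$, and every $v=\ord_E$ satisfies
\begin{equation}\label{discrep}
A_{\widetilde X}(v)=A_0(v)+v(B),\qquad
v(\widetilde D)=\frac1{jN}\sum_iv(f_i)+v(B).
\end{equation}
\end{lemma}

\begin{proof}
On each of the half-spaces $b\ge0$ and $b\le0$ we have
$\vartheta_{m_1}\vartheta_{m_2}=\vartheta_{m_1+m_2}$, and $P$ meets each of them in a
rational polytope. So $R$ is finitely generated, by Gordan's lemma. It is the subring of
$\mathcal O(U)[t^{\pm1}]$ on which the discrete valuations
\[
\tilde v_\xi\Bigl(\sum f_jt^j\Bigr):=\min_j\bigl(v_\xi(f_j)+j\bigr),\qquad\xi\in\Xi,
\]
are nonnegative. Hence $R$ is normal, and $U=\{t\ne0\}$ in $\widetilde X$.

The valuation of each height one prime containing $t$ is one of the $\tilde v_\xi$. The
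corresponding component of $B$ has valuation $v_\xi$. For sufficiently divisible $j$, some
element $ft^j$ lies outside this prime. Then $v_\xi(f)=-j$, so the section $t^j$ of
$\mathcal O(j)$ vanishes to order $j$ along the component. Thus its divisor is $jB$, and
$B$ is ample and $\Q$-Cartier. Since $R$ is the intersection of its localizations at
height one primes, $R_j=H^0(jB)$ for all $j$.

The divisor of $\Omega$ on $\widetilde X$ is $-B$. This gives $-K_{\widetilde X}=B$ and the
first formula in \eqref{discrep}. If the center of $v$ lies in $B$, then $v(B)>0$.
Otherwise it meets the smooth variety $U$. In both cases $A_{\widetilde X}(v)>0$, so
$\widetilde X$ is klt.

No nontrivial element of $G$ preserves a component of $B$, so the quotient map is \'etale
in codimension one. By \cite[Proposition 5.20]{KM98}, $X$ is $\Q$-Fano and log canonical
thresholds are preserved by pullback. For even $j$, the sections of $-jK_X$ are the
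$f\,\Omega^{-j}$ with $f\in R_j^G$. The divisor of such a section on $\widetilde X$ is
$\operatorname{div}(f)+jB$, which gives the second formula.
\end{proof}

\subsection{Choice of the convex body}

Let $\rho$ be a large integer, and put
\[
h:=d(d+1),\qquad\ell:=15(d+1)\rho,\qquad\ell':=\ell+\tfrac14 .
\]
Let $Q\subset M_\R$ be the $G$-invariant convex body defined by
\[
|b|,|e|\le\ell',\qquad|a+h|+\tfrac12|b|\le\ell',\qquad
u_j\ge-\rho-\frac12-\frac{a+h}{3\ell}\quad(0\le j\le d).
\]
It contains $0$ in its interior. It is cut out by finitely many inequalities of the form
$\langle\xi_i,m\rangle\ge-1$. Indeed, $a+h+|b|/2\le\ell'$ has this form with $p<0$. All
the other conditions split into linear inequalities with $p\ge0$.

On $Q$ we have $0<\frac12+\frac{a+h}{3\ell}<1$. So the boundary of $Q$ contains no lattice
point, and $\Lambda:=Q\cap M$ is a product:
\[
\Lambda=\bigl\{|b|,|e|\le\ell,\ |a+h|+\tfrac12|b|\le\ell\bigr\}\times\{u_j\ge-\rho\}.
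\]
Let $W=W_1\otimes W_2$ be the corresponding span of the $\vartheta_m$, $m\in\Lambda$.

\begin{claim}\label{bary}
For large $\rho$, the $a$-coordinate of the barycenter of $Q$ is positive.
\end{claim}

\begin{proof}
Under the uniform measure on $Q$, the variable $\zeta:=(a+h)/\ell'\in[-1,1]$ has density
proportional to
\[
\min\{1,\,2(1-|\zeta|)\}\cdot\Bigl(\rho+\frac12+\frac{\ell'\zeta}{3\ell}\Bigr)^d .
\]
The first factor, normalized to mass one, is even and has variance $5/24$. So the mean of
$\zeta$ is $\frac5{24}\cdot\frac d{3\rho}+O(\rho^{-2})$. As $\rho\to\infty$, the mean of
$a+h$ therefore tends to $\frac{25}{24}h$, which is greater than $h$.
\end{proof}

\begin{claim}\label{exjets}
For large $\rho$, the space $W^G$ generates jets of order
$s':=\lfloor((d+1)\rho-1)/2\rfloor$ at a general point of $U$.
\end{claim}

\begin{proof}
Since $W^G\supset W_1^\iota\otimes W_2^\sigma$, it suffices to treat the two factors.

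The functions $z$, $x+y$, $w+w^{-1}$ are $\iota$-invariant and give local coordinates at a
general point. Using $xy=1+z$, we can expand a monomial of degree at most $s'$ in them in
terms of the $\vartheta_m$ with $a\ge0$ and $|b|,\,|e|,\,a+|b|/2\le s'$. These lie in
$W_1$, because $s'+h\le\ell$.

The space $W_2$ consists of all forms of degree $(d+1)\rho>2s'$ on $\mathbb P^d$, divided
by an invariant monomial. The $\sigma$-orbit of a general point consists of $d+1$ linearly
independent points. Taking them as coordinate points, we see that $W_2$ generates
$s'$-jets at all of them simultaneously. Prescribe any jet at one point and zero at the
others, and then sum over the powers of $\sigma$.
\end{proof}

The orbit sums $\sum_{m\in O}\vartheta_m$, for $O\in\Lambda/G$, form a basis of $W^G$. By
\eqref{pairing}, this basis is compatible with the filtration defined by every $v_\xi$.
So the average of $v_\xi$ over an arbitrary basis of $W^G$ is at most
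\[
\mu(\xi):=\frac1{\#(\Lambda/G)}\sum_{O\in\Lambda/G}\ \min_{m\in O}\langle\xi,m\rangle .
\]
We write $p_\pm:=\max\{\pm p,0\}$ and fix a norm $\|\cdot\|$ on the forms $\xi'$.

\begin{claim}\label{mu}
There is $c_1>0$, depending only on $n$, such that for large $\rho$ and all $\xi$,
\[
\mu(\xi)\le-h\,p_+-c_1\rho\,(p_-+\|\xi'\|).
\]
\end{claim}

\begin{proof}
The reflection $a\mapsto-2h-a$ preserves $\Lambda$ and commutes with $G$. So the average of
$a$ over the orbits is $-h$.

The vectors $m'$ in an orbit $O$ add up to zero. Hence
\[
\min_O\xi'\cdot m'\le-\frac1{|G|}\max_O|\xi'\cdot m'|.
\]
As $\rho\to\infty$, the sets $\Lambda/\rho$ equidistribute in a fixed convex body with
nonempty interior. Each orbit has at most $|G|$ elements. So the averages over the orbits
of $|b|$ and of $\max_O|\xi'\cdot m'|$ are at least $c_2\rho$ and $c_2\rho\|\xi'\|$
respectively, where $c_2>0$ depends only on $n$. By \eqref{pairing},
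\[
\mu(\xi)\le-hp_++\Bigl(h-\frac{c_2\rho}2\Bigr)p_--\frac{c_2\rho}{|G|}\|\xi'\| .
\]
The claim follows, since $h$ does not depend on $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Put $\eta:=h/(\ell+h+1)$. As $\rho\to\infty$ we have $\eta\to0$ and
\[
\eta s'\longrightarrow\frac{d(d+1)}{30}\ge\frac{n^2}{240}.
\]
There is $C_1$, depending only on $n$, such that for large $\rho$ every $m\in2Q$ with
$a\ge-(\ell+h+1)$ satisfies
\begin{equation}\label{support}
-\langle\xi,m\rangle\le(\ell+h+1)\,p_++C_1\rho\,(p_-+\|\xi'\|)\quad\text{for all }\xi .
\end{equation}
Fix $\rho$ so large that this and the three claims hold, and that
\[
s'\ge s,\qquad\eta\le c_1/C_1,\qquad\eta s'>n^2/250 .
\]

\emph{Construction of $X$.}
For any open ball in $\R^n$, its $k$-th dilate contains a primitive integer vector when
$k$ is large. Indeed, by the prime number theorem we can take the first coordinate to be a
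prime up to sign, and we take the second not divisible by that prime. Hence there are
primitive $\xi_i^{(k)}$ with trivial stabilizers such that $\xi_i^{(k)}/k\to\xi_i$ as
$k\to\infty$. Let $\Xi$ be the union of their $G$-orbits.

The pairing $\langle\xi,m\rangle$ is continuous and positively homogeneous in each
variable. So the associated body $P$ satisfies
\[
(1-o(1))\,Q\subset kP\subset(1+o(1))\,Q .
\]
For large $k$ it follows that $kP\cap M=\Lambda$ and that \eqref{support} holds on $kP$.
By Claim \ref{bary}, the barycenter of $P$ has positive $a$-coordinate for large $k$. Take
such an even $k$, and let $X$ be the $\Q$-Fano variety of Lemma \ref{fano}. Then
$H^0(-kK_X)=W^G$, so $s_k(X)\ge s'$ by Claim \ref{exjets}.

\emph{$X$ is K-unstable.}
Let $v=v_{(1,0)}$, so that $v(\vartheta_m)=a$ and $A_0(v)=0$. For even $j$, let $D_j$ be
the basis type divisor given by the orbit sums in $R_j^G$. By \eqref{discrep},
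$v(\widetilde D_j)-A_{\widetilde X}(v)$ is the average of $a/j$ over the $G$-orbits in
$jP\cap M$. All but $O(j^{n-1})$ of these orbits are free. So the average tends to the
$a$-coordinate of the barycenter of $P$, which is positive. Thus
$\delta(X)=\lim_j\delta_j(X)<1$. Hence $A_X(F)<S(F)$ for some $F$, and $X$ is not
K-semistable by \cite{Fjt19,Li17}.

\emph{The threshold $\delta_k(X)$.}
Let $q$ be the number of Laurent monomials that occur in elements of $W$. It does not
depend on $k$, so we may assume $k-q\ge\eta k$. Let $D$ be any divisor of $k$-basis type.
Let $v=\ord_E$ be arbitrary, and write $\bar v=v_\xi$.

For sufficiently divisible $j$, the divisor $jB$ is free, so
$j\,v(B)=-\min_{f\in R_j}v(f)$. We use in turn the inequality $v\ge\bar v$ on $R_j$, then
\eqref{support}, then Claim \ref{mu} with $\eta\le c_1/C_1$. This gives
\[
k\,v(B)\le-\min_{m\in kP}\langle\xi,m\rangle\le-\mu(\xi)/\eta .
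\]
By \eqref{discrep} and Lemma \ref{izumi},
\begin{align*}
k\bigl(A_{\widetilde X}(v)-v(\widetilde D)\bigr)
&\ge(k-q)A_0(v)-\mu(\xi)\\
&\ge\eta k\bigl(A_0(v)+v(B)\bigr)=\eta k\,A_{\widetilde X}(v).
\end{align*}
Therefore $\delta_k(X)\ge1/(1-\eta)\ge1+\eta$. Since $\eta>n^2/(250\,s_k(X))$, the last
inequality of the theorem follows as well.
\end{proof}

\end{document}
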